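\documentclass[10pt]{article}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introwidth}{Theorem \ref{T:width}}
\newtheorem*{introextension}{Theorem \ref{T:extension}}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\CAT}{\mathrm{CAT}(-1)}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{\textbf{An elementary proof that wide geodesics fill}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kent and Leininger proved that, in a thick hyperbolic manifold $S\times\RR$, the convex cores associated to proper subsurfaces of $S$ have uniformly bounded width.
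Their proof depends on Canary's Covering Theorem, and so on the theory of degenerate ends.
We give a short proof that uses only classical comparison geometry and an area count.
We also give a short proof of their companion theorem for hyperbolic surface group extensions, with no Teichm\"uller theory.
\end{abstract}

\section{Introduction: width from shrinkwrapping}

Let $S$ be a closed oriented surface of Euler characteristic $\chi<0$, and let $\mathring S$ be $S$ with one puncture.
Pushing the puncture around loops embeds $\pi_1(S)$ in the mapping class group $\Mod(\mathring S)$, and Kra \cite{Kra} showed that the pseudo-Anosov elements of this subgroup are the loops that fill $S$.
Kent and Leininger \cite{KL} found that filling can be detected in dimension three: a closed geodesic in a thick hyperbolic $S\times\RR$ fills if it travels far enough in the $\RR$ direction.
We give an elementary proof of their theorem.

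\begin{introwidth}[Kent--Leininger]
Given $\epsilon,K>0$, put $W=K(36|\chi|/\epsilon+14\epsilon+4)$.
Suppose that $M=S\times\RR$ carries an $\epsilon$--thick hyperbolic metric and a $K$--Lipschitz submersion $\ell\colon M\to\RR$.
For every proper incompressible subsurface $Y\subset S$, the convex core $\calC_Y$ of the associated cover $\Pi\colon M_Y\to M$ satisfies $\diam\ell(\Pi(\calC_Y))\le W$.
Hence every closed geodesic $\gamma\subset M$ with $\diam\ell(\gamma)>W$ fills $S$.
\end{introwidth}

The proof in \cite{KL} first shows that $\calC_Y$ is compact.
It then bounds the width of the pleated surface $\partial\calC_Y$, using the fact that $\partial Y$ meets every compressing disk, and ends with a maximum principle.
The depth lies in the first step.
That step invokes the Covering Theorem \cite{Canary96}, which rests on the geometric tameness theorems of Bonahon \cite{Bonahon} and Canary \cite{Canary93} and on interpolation of surfaces through a degenerate end.

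We keep the last two ideas and dispense with the first step.
It is enough to control two closed geodesics at a time, and for this we need only a surface of bounded area that encloses them.
The surface need not be convex, and it need not enclose all of $\calC_Y$.
Since $M_Y$ is visibly an open handlebody, we may take the boundary of a large handlebody inside it and pull it tight around the two geodesics and the geodesic representative of $\partial Y$.
We never ask whether $M_Y$ is geometrically finite, and we use neither pleated surfaces nor the structure of $\partial\calC_Y$.

Pulling a surface tight around geodesics is the shrinkwrapping of Calegari and Gabai \cite{CG}.
We follow Soma's approach to it \cite{Soma}.
His account of tameness also wraps a disk--busting link and locates the resulting surface by intersecting it with a ray.
To allow the geodesics to cross, we use a gluing argument of Panov and Petrunin \cite{PP}.
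The small part of this theory that we need is proved below.

\begin{remarks}
1. We use the submersion hypothesis only to know that $\ell$ has no local extrema.\\
2. There is also a variant for punctured surfaces in \cite{KL}, which we do not treat.
\end{remarks}

In Section \ref{S:extensions} we turn to the analogue for groups, whose proof takes up most of \cite{KL}.

\begin{introextension}[Kent--Leininger]
Suppose that $1\to\pi_1(S)\to\Gamma\xrightarrow{\ \ell\ }G\to1$ is exact and $\Gamma$ is hyperbolic, and fix finite generating sets for $\Gamma$ and $G$.
Then $\diam\ell(\calG)$ is uniformly bounded over all geodesics $\calG$ in $\Gamma$ that join the fixed points of a nonfilling element of $\pi_1(S)$.
\end{introextension}

The original argument uses convex cocompactness of the monodromy, quasiisometric sections, singular \textsc{Sol} metrics, and estimates of Masur and Minsky.
Ours is a compactness argument based on the existence of the Cannon--Thurston map \cite{Mitra98}.
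Laminations have long been used to prove quasiconvexity of subgroups of the fiber; see Scott--Swarup \cite{SS}, Mitra \cite{Mitra99}, Mj--Rafi \cite{MR}, and, for uniform statements over trees, Manning--Mj--Sageev \cite{MMS}.
Here we need no description of the Cannon--Thurston map in terms of ending laminations.
Its continuity is enough.

\section{Wide geodesics fill}

Hyperbolic $3$--manifolds are complete, and \textit{$\epsilon$--thick} means that the injectivity radius is everywhere at least $\epsilon$.
The \textit{width} of $Z\subset M$ is $\diam\ell(Z)$, and the width of a subset of $M_Y$ is that of its image in $M$.

\begin{theorem}\label{T:width}
Let $M=S\times\RR$ be hyperbolic and $\epsilon$--thick, and let $\ell\colon M\to\RR$ be a $K$--Lipschitz submersion.
For every proper incompressible subsurface $Y\subset S$, the width of $\calC_Y$ is at most
\[
W=K\big(36|\chi|/\epsilon+14\epsilon+4\big).
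\]
Hence every closed geodesic in $M$ of width greater than $W$ fills $S$.
\end{theorem}

We use three classical facts.
\begin{itemize}
\item \textit{Gluing} \cite[II.11.1]{BH}.
Two complete $\CAT$ spaces, glued along isometric closed convex subsets, form a $\CAT$ space in which both are convex.
\item \textit{Cartan--Hadamard} \cite[II.4.1]{BH}.
A complete, simply connected, locally $\CAT$ length space is $\CAT$.
\item \textit{Majorization} \cite{Reshetnyak,AKP}.
For a geodesic triangle in a complete $\CAT$ space, the natural map from the comparison triangle in $\HH^2$ extends to a $1$--Lipschitz map of the solid triangle.
\end{itemize}

The first lemma is a form of the bounded diameter lemma of Thurston and Bonahon \cite{Bonahon}; compare \cite{MB} for $\CAT$ targets.
Given a path metric on a surface, call a point \textit{thin} if it lies on an essential simple loop of length less than $2\epsilon$.

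\begin{lemma}\label{L:area}
Let $\Sigma$ be a closed oriented surface with $\chi(\Sigma)<0$, and let $\pi_1(\Sigma)$ act by isometries on a complete $\CAT$ space $X$.
Let $a\in\pi_1(\Sigma)$ be an essential simple loop, put $m=\inf_x d(x,ax)$, and choose $p\in X$ with $d(p,ap)\le m+\epsilon$.
There are a path metric on $\Sigma$ and an equivariant $1$--Lipschitz map $\wt f\colon\wt\Sigma\to X$, with $[p,ap]$ in its image, such that the points of $\Sigma$ that are not thin are covered by balls whose diameters sum to at most $12|\chi(\Sigma)|/\epsilon+6\epsilon$.
\end{lemma}

\begin{proof}
Triangulate $\Sigma$ with a single vertex $v$ and with $a$ as an edge.
There are $2-2\chi(\Sigma)\le3|\chi(\Sigma)|$ triangles.
Map the vertices of $\wt\Sigma$ equivariantly to $X$, sending the base vertex $\wt v$ to $p$.
Make each edge longer by $\epsilon$ than the geodesic between the images of its endpoints, and map it to that geodesic at unit speed, pausing for time $\epsilon/2$ at each end.
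These lengths satisfy the strict triangle inequalities, so we may make every face a hyperbolic triangle.
The map has a $1$--Lipschitz extension over each face: attach segments of length $\epsilon/2$ to $X$ at the three vertex images, apply majorization to the triangle spanned by their tips, and collapse the segments.
Doing this equivariantly defines $\wt f$.
The metric on $\Sigma$ is hyperbolic away from $v$ and has area at most $3\pi|\chi(\Sigma)|$.

Suppose that $x$ is not thin and $d(x,v)>3\epsilon$.
We claim that $B(x,\epsilon)$ is an embedded hyperbolic disk.
If not, there is a simple geodesic loop $c$ at $x$ of length less than $2\epsilon$.
It bounds a disk, which contains $v$ by Gauss--Bonnet.
Lift this disk to a disk $D$ containing $\wt v$, with $\wt x\in\partial D$.
The edge from $\wt v$ to $a\wt v$ has length at most $m+2\epsilon$.
It begins with a segment of length more than $2\epsilon$ in $D$, and ends with another in the disjoint disk $aD$.
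Replacing these by arcs of $\partial D$ and $a\,\partial D$ of length less than $\epsilon$ gives $d(\wt x,a\wt x)<m$.
This is impossible, as $\wt f$ is equivariant and $1$--Lipschitz.

Each such ball therefore has area at least $\pi\epsilon^2$, so a maximal $2\epsilon$--separated set of such points has at most $3|\chi(\Sigma)|/\epsilon^2$ elements.
The $2\epsilon$--balls about them and the closed $3\epsilon$--ball about $v$ form the required cover.
\end{proof}

Now let $V$ be a hyperbolic $3$--manifold and $\Delta\subset V$ a finite union of closed geodesics, not necessarily simple or disjoint.
Let $U$ be the universal cover of $V-\Delta$ with its path metric, and let $X_\Delta$ be the completion of $U$.
The group $\pi_1(V-\Delta)$ acts on $X_\Delta$ by isometries, and the covering map extends to an invariant $1$--Lipschitz map $X_\Delta\to V$.

\begin{lemma}[after Soma \cite{Soma} and Panov--Petrunin \cite{PP}]\label{L:wrap}
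The space $X_\Delta$ is $\CAT$.
If $\Sigma\subset V-\Delta$ is a closed surface and $\wt f\colon\wt\Sigma\to X_\Delta$ is continuous and $\pi_1(\Sigma)$--equivariant, then the induced map $f\colon\Sigma\to V$ is a uniform limit of maps homotopic to the inclusion within $V-\Delta$.
\end{lemma}

\begin{proof}
The preimage $\wt\Delta\subset\HH^3$ of $\Delta$ is a locally finite union of lines, and $U$ is the universal cover of its complement.
A point $x\in X_\Delta-U$ lies over some $y\in\wt\Delta$.
Let $B$ be a ball about $y$ meeting only the lines through $y$.
The inclusion of $B-\wt\Delta$ in the complement of those lines is a homotopy equivalence, so $B-\wt\Delta$ is $\pi_1$--injective in $\HH^3-\wt\Delta$.
The ball of the same radius about $x$ therefore meets $U$ in a copy $\wt B$ of the universal cover of $B-\wt\Delta$.
If $P\subset S^2$ is the set of directions of the lines at $y$, then $B-\wt\Delta$ is the product of $S^2-P$ and an interval.
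So $\wt B$ is contractible.

Since $P=-P$, we can cut $S^2$ into convex cells, with edges of length at most $\pi$, whose vertex set is exactly $P$.
Use two hemispheres if $P$ lies on a great circle, and otherwise project the faces of the Euclidean convex hull of $P$ radially.
Coning from $y$ cuts the closure of $B$ into convex pieces that meet along convex planar sectors.
Each lifted edge separates the universal cover of $S^2-P$.
So $\wt B$ is dense in a space made by gluing copies of the pieces along sectors in the pattern of a tree.
The metrics agree, since a geodesic crosses finitely many pieces and can be pushed into $\wt B$ with arbitrarily small change in length.
By the gluing theorem, applied to finite subtrees, this space is $\CAT$, and hence so is its completion.
Thus $X_\Delta$ is locally $\CAT$.
Every loop in $X_\Delta$ is close to, and so homotopic to, a loop in the simply connected set $U$.
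By Cartan--Hadamard, $X_\Delta$ is $\CAT$.

Geodesics now give an equivariant homotopy $\wt\Sigma\times[0,1]\to X_\Delta$ from the lifted inclusion to $\wt f$.
Every point of $X_\Delta$ has arbitrarily small neighborhoods that meet $U$ in contractible sets.
So, taking a fine triangulation of the compact space $\Sigma\times[0,1]$ and working one skeleton at a time, we can approximate the homotopy as closely as we like by an equivariant map into $U$ that is unchanged on $\wt\Sigma\times\{0\}$.
This descends to a homotopy in $V-\Delta$.
\end{proof}

Suppose that $Y\subset S$ is a proper incompressible subsurface with $\chi(Y)<0$, and let $\partial Y^*$ be the geodesic representative of $\partial Y$ in $M_Y$.
The cover of $S$ associated to $Y$ is $Y$ with an open collar attached, and $M_Y$ is its product with $\RR$.
So any compact subset of $M_Y$ lies in the interior of a handlebody $N\cong Y\times[0,1]$ whose complement is an open collar of $\partial N$.
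We recall why $\partial Y^*$ is disk--busting.

\begin{lemma}\label{L:bust}
If $\partial Y^*$ lies in the interior of such an $N$, then no essential simple loop in $\partial N$ is nullhomotopic in $M_Y-\partial Y^*$.
\end{lemma}

\begin{proof}
If such a loop were nullhomotopic, it would bound a singular disk in $N-\partial Y^*$.
Lift this disk to the universal cover $\wt N$, and call its boundary $\wt c$.
Adding the set $E$ of ends to $\wt N$ produces a closed $3$--ball.
The curve $\wt c$ cuts the boundary sphere into two disks, and both meet $E$ because the loop is essential.
This splits $E$ into two nonempty closed sets.

A hyperbolic metric on $Y$ with geodesic boundary identifies $E$ with a limit set in $S^1$.
A closest pair of points, one from each of the two sets, bounds a component of $S^1-E$.
These points are the ends of a component of $\partial\wt Y$, and so of a lift of $\partial Y^*$.
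That lift runs through the ball from one side of $\wt c$ to the other, and must meet the singular disk, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:width}]
Rescale $\ell$ so that $K=1$, and put $h=\ell\circ\Pi$.
Enlarging $Y$ only enlarges $\Pi(\calC_Y)$, so we may assume that $Y$ is a component of $S$ cut along an essential simple closed curve $\alpha$.
Then $\chi\le\chi(Y)<0$, and $\Pi(\partial Y^*)$ is the geodesic representative $\alpha^*$ of $\alpha$.

Apply Lemma \ref{L:area} to the action of $\pi_1(S)$ on $\HH^3$, with $a=\alpha$ and $p$ on its axis.
This gives a $\pi_1$--injective $1$--Lipschitz map $S\to M$ whose image contains $\alpha^*$.
Since $M$ is $\epsilon$--thick, $S$ has no thin points.
Since $S$ is connected, it follows that
\begin{equation}\label{E:alpha}
\diam h(\partial Y^*)=\diam\ell(\alpha^*)\le12|\chi|/\epsilon+6\epsilon .
\end{equation}

Every point of the convex hull of the limit set of $\pi_1(Y)$ lies in a possibly degenerate ideal tetrahedron with vertices in the limit set.
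It is within distance $2$ of an edge, and each edge is a limit of axes of elements of $\pi_1(Y)$.
So it suffices to show that, for any two closed geodesics $\gamma_1$ and $\gamma_2$ in $M_Y$, the set
\[
\Delta=\gamma_1\cup\gamma_2\cup\partial Y^*
\]
has width at most $W-4$.

Choose $N$ as above with $\Delta$ in its interior and let $\Sigma=\partial N$, so that $|\chi(\Sigma)|\le2|\chi|$.
Apply Lemma \ref{L:area} to the action of $\pi_1(\Sigma)$ on $X_\Delta$, with any essential simple loop $a$.
We obtain a metric on $\Sigma$ and a $1$--Lipschitz map $f\colon\Sigma\to M_Y$.
By Lemma \ref{L:wrap}, $f$ is a uniform limit of maps $f_n$ homotopic to the inclusion in $M_Y-\Delta$.

If $x\in\Sigma$ is thin, then $f$ carries an essential simple loop into the embedded open ball $B(f(x),\epsilon)$, and so does $f_n$ for large $n$.
By Lemma \ref{L:bust}, this ball meets $\partial Y^*$.
So the thin points map within $\epsilon$ of $\partial Y^*$, and the other points lie in the balls of Lemma \ref{L:area}.
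By \eqref{E:alpha}, the interval $hf(\Sigma)$ has length at most
\[
\big(12|\chi|/\epsilon+6\epsilon\big)+2\epsilon+\big(24|\chi|/\epsilon+6\epsilon\big)=W-4.
\]

It remains to see that this interval contains $h(\Delta)$.
If not, then after replacing $h$ by $-h$ if necessary, we have $\max hf<t<h(z)$ for some $z\in\Delta$ and $t\in\RR$.
Fix $n$ with $\max hf_n<t$, and fix a homotopy in $M_Y-\Delta$ from the inclusion to $f_n$.
As $h$ has no local maximum, the component of $\{h>t\}$ containing $z$ is not relatively compact.
It therefore contains a path $\rho$ from $z$ to a point outside both $N$ and the image of the homotopy.
The homotopy misses both endpoints of $\rho$, so it preserves the mod $2$ intersection number with $\rho$.
But this number is $1$ for $\Sigma=\partial N$, while $f_n(\Sigma)$ misses $\rho$.
This contradiction bounds the width of $\calC_Y$.

Finally, a nonfilling closed geodesic in $M$ lifts to $\calC_Y$ for some $Y$, and so has width at most $W$.
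\end{proof}

\section{Hyperbolic extensions}\label{S:extensions}

Suppose that $1\to\pi_1(S)\to\Gamma\xrightarrow{\ \ell\ }G\to1$ is exact and $\Gamma$ is hyperbolic.
We identify $\Gamma$ and $G$ with their Cayley graphs for fixed finite generating sets.

\begin{theorem}\label{T:extension}
There is a $W$ such that $\diam\ell(\calG)\le W$ whenever $\calG$ is a geodesic in $\Gamma$ joining the fixed points of a nonfilling element of $\pi_1(S)$.
\end{theorem}

Word metrics on $G$ are bilipschitz equivalent, so we may generate $G$ by the images of the generators of $\Gamma$.
Fix a hyperbolic metric on $S$, identifying $\partial\pi_1(S)$ with $S^1=\partial\HH^2$.
The action of $\Gamma$ on $\pi_1(S)$ by conjugation induces an action on $S^1$ by homeomorphisms, extending that of $\pi_1(S)$.

Mitra \cite{Mitra98} proved that the inclusion of a hyperbolic normal subgroup in a hyperbolic group extends continuously to the Gromov compactifications.
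(His main tool is a fiberwise projection, which is also the starting point in \cite{KL}.)
Let $\iota\colon S^1\to\partial\Gamma$ be the resulting boundary map.
It is $\Gamma$--equivariant, since the distance from $ghg^{-1}$ to $gh$ does not depend on $h$.
It sends the fixed points of a nontrivial element of $\pi_1(S)$ to the two distinct fixed points of that element in $\partial\Gamma$.

A \textit{line} is a geodesic in $\HH^2$.
The group $\Gamma$ acts on lines through their endpoints, and this action preserves crossing.
A line is \textit{collapsed} if $\iota$ identifies its endpoints.
Otherwise, a \textit{realization} of the line is a geodesic in $\Gamma$ joining their images.
We use the following standard consequence of hyperbolicity.
\begin{itemize}
\item[$(*)$] If the endpoints of geodesics $\calG_n\subset\Gamma$ converge to $\xi,\eta\in\partial\Gamma$, then $d(1,\calG_n)$ is bounded if and only if $\xi\ne\eta$.
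\end{itemize}

For crown arguments like the next one, compare \cite{Mj14}.

\begin{lemma}\label{L:crown}
Let $\wt\lambda\subset\HH^2$ be the preimage of a geodesic lamination $\lambda$ on $S$.
If some leaf of $\wt\lambda$ is collapsed, then so is every line that crosses no leaf of $\wt\lambda$.
\end{lemma}

\begin{proof}
The collapsed leaves form a closed $\pi_1(S)$--invariant set.
Passing to a sublamination, we may assume that every leaf is collapsed.
In particular, $\lambda$ has no closed leaves.
A component of $\HH^2-\wt\lambda$ is then either a finite-sided ideal polygon or has a crown: a biinfinite chain of sides, consecutive ones sharing an endpoint, that is invariant under a nontrivial $h\in\pi_1(S)$ \cite[Chapter 4]{CB}.
The map $\iota$ would be constant on the vertices of a crown.
These accumulate at both fixed points of $h$, which $\iota$ does not identify.
So every component is a finite-sided ideal polygon, and $\iota$ is constant on its vertices.
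A line crossing no leaf is a leaf or a diagonal of such a polygon.
\end{proof}

\begin{lemma}\label{L:fiber}
There is an $R$ with the following property.
Let $\alpha$ be a simple closed geodesic in $S$, and suppose that some line $L$ crossing no lift of $\alpha$ has a realization through $1$.
Then every realization of every lift of $\alpha$ lies in the $R$--neighborhood of $\pi_1(S)$.
\end{lemma}

\begin{proof}
Fix a compact fundamental polygon $Q\subset\HH^2$.
We first find an $r$, independent of $\alpha$ and $L$, such that all realizations of those lifts of $\alpha$ that meet $Q$ pass within $r$ of $1$.
If there is none, take pairs $(\alpha_n,L_n)$ as in the statement and lifts $A_n$ of $\alpha_n$ that meet $Q$ and have realizations whose distances from $1$ tend to infinity.
Pass to a subsequence so that $\alpha_n$ converges to a lamination $\lambda$ in the Hausdorff topology, $A_n$ converges to a leaf of $\wt\lambda$, and the endpoints of $L_n$ converge.
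By $(*)$ and the continuity of $\iota$, that leaf is collapsed, while $L_n$ converges to a line that is not collapsed.
This line crosses no leaf of $\wt\lambda$, since crossing is an open condition.
That contradicts Lemma \ref{L:crown}.

Now let $A$ be any lift of $\alpha$, with a realization $\calA$.
The line $A$ passes through successive tiles $h_kQ$, $k\in\ZZ$, and $d(h_k,h_{k+1})$ is at most a constant $b$ independent of $A$.
Applying the first paragraph to $h_k^{-1}A$ shows that $h_k$ is within $r$ of a point $y_k\in\calA$.
The points $y_k$ run from one end of $\calA$ to the other in steps of length at most $2r+b$.
So $R=3r+b$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:extension}]
The geodesic $\calG$ realizes the axis $L$ of a nonfilling element, and $L$ crosses no lift of some simple closed geodesic $\alpha$.
Fix a vertex $g_0$ on a realization of a lift of $\alpha$, and let $g$ be any vertex of $\calG$.
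Since $g^{-1}$ normalizes $\pi_1(S)$ and preserves crossing, it carries the lifts of $\alpha$ to the lifts of a simple closed geodesic.
The line $g^{-1}L$ crosses none of these, and its realization $g^{-1}\calG$ passes through $1$.
By Lemma \ref{L:fiber}, $g^{-1}g_0$ is within $R$ of $\pi_1(S)$, and so $d(\ell(g),\ell(g_0))\le R$.
We may take $W=2R+1$.
\end{proof}

The point $g_0$ depends only on $\alpha$.
So the same bound holds for the union of the geodesics $\calG$ over all nontrivial elements of $\pi_1(Y)$, for any proper incompressible $Y\subset S$.
This recovers the corollary on weak hulls in \cite{KL}.

\end{document}
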